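# Optimal-access cooperative MSR codes with sub-packetization exp(O(n))

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known optimal-access cooperative MSR codes for $h$ failures have sub-packetization $\exp(\Theta(n^h))$ when the redundancy is fixed. We give explicit codes with sub-packetization $\exp(O(n))$. This matches the known lower bound up to the constant in the exponent.

The literature counts access in two ways. If a symbol read at a helper is counted once, our repair uses one round of collaboration. If it is counted separately for each failed node, our repair uses $h-1$ rounds. For the separate count with only one round, we obtain $\exp(O(n))$ for $h=2$, and $\exp(O(n^2\log n))$ for all $h$ simultaneously. All our codes allow arbitrary helper sets.

## 1. Introduction

### 1.1 The model

An $(n,k,\ell)$ MDS array code over a finite field $F$ is a subspace of $(F^\ell)^n$ of dimension $k\ell$ in which any $k$ of the $n$ nodes determine the codeword. The number $\ell$ is the *sub-packetization*. Throughout,

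$$r=n-k,\qquad e=d-k\ge 1,\qquad 2\le h\le n-d,\qquad \delta=e+h .$$

The case $d=k$ was settled in [5].

Suppose a set $H$ of $h$ nodes fails. Each $i\in H$ is replaced by a *newcomer*, which is given an arbitrary set $R_i\subseteq[n]\setminus H$ of $d$ helpers. In a *cooperative MSR code*, every newcomer recovers its node as follows.

1. It downloads $\ell/\delta$ symbols from each of its helpers.
2. The newcomers exchange messages in one or more *rounds*. Each sends $\ell/\delta$ symbols in total to each of the others. A message depends only on the sender's downloads and on messages it received in earlier rounds.

All operations are linear, and the download is not counted as a round. The total traffic is $h(d+h-1)\ell/\delta$. This is the cut-set bound, which holds for any number of rounds [4, 5].

There are two notions of optimal access.

- **Separate optimal access**, used in [1]. Each download from a helper to a newcomer depends on only $\ell/\delta$ stored symbols.
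- **Joint optimal access**, used in [8]. Each helper reads at most $h\ell/\delta$ stored symbols to serve all the newcomers.

With a common helper set, both give the minimum possible total access $dh\ell/\delta$. The first notion implies the second.

### 1.2 Previous results

Zhang, Zhang and Wang [3] constructed optimal-access cooperative MSR codes with $\ell=\delta^{\binom nh}$. To our knowledge, the best previous result for general parameters, under either notion, is due to Zhang, Xu and Liu [1], extending [2]. Over any field with $|F|\ge n+e$ they obtain

$$\ell=\delta^{M},\qquad M=\binom nh-\Big\lfloor \frac n\delta\Big\rfloor\Big(\binom \delta h-1\Big). \tag{1}$$

For some failure patterns their repair needs $e$ prescribed helpers and multiple rounds. For fixed $r$, both results are $\exp(\Theta(n^h))$. The authors of [1] ask for one-round repair from arbitrary helpers, and for matching upper and lower bounds on $\ell$.

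Sub-packetization $\exp(O(n))$ was known only without optimal access:

- Ye [6] achieved $\ell=\delta(e+1)^n$.
- Zhang, Li and Hu [7] achieved $\ell=\delta(e+1)^{\lceil n/2\rceil}$.
- Lin, Cai and Tang [8] achieved $\ell=\delta(e+1)^n$ while reading a fraction $1-\frac e\delta(\frac e{e+1})^h$ of each helper. The optimal fraction is $1-\frac e\delta$.

Wang, Zhang and Hu [9] proved that optimal access forces $\ell\ge\exp(\Omega(n))$ for fixed $r$.

### 1.3 New results

**Theorem 1.** Let $L=\operatorname{lcm}(e+1,\dots,e+h)$. Over every field with $|F|\ge n+\delta-1$ there is an explicit cooperative MSR code with separate optimal access, $h-1$ rounds, and
$$\ell=2h\,L^n .$$
Over every field with $|F|\ge n+e$ the same holds with $\ell=4hL^n$.

**Theorem 2.** Let $|F|\ge n+e$ and $\delta\mid |F|-1$. There is an explicit cooperative MSR code over $F$ with joint optimal access, one round, and
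$$\ell=(e+1)\,\delta^n .$$

**Theorem 3.** Over every finite field there is a code with
$$\ell\le\binom{n+e}{e}^{n^2}$$
that is a cooperative MSR code with separate optimal access and one round for all $2\le h\le n-d$ simultaneously.

**Corollary 4.** Fix $r,h,e$ and let $n\to\infty$. The least sub-packetization of a cooperative MSR code is $\exp(\Theta(n))$ under each of these requirements:

- separate optimal access;
- joint optimal access and one round;
- separate optimal access and one round, when $h=2$.

For fixed $r$ the results compare as follows.

| Code | Access | Rounds | Helpers | $\log\ell$ |
|---|---|---|---|---|
| [3] | separate | 1 | arbitrary | $\Theta(n^h)$ |
| [1] | separate | multiple for some patterns | restricted for some patterns | $\Theta(n^h)$ |
| Theorem 1 | separate | $h-1$ | arbitrary | $\Theta(n)$ |
| Theorem 2 | joint | 1 | arbitrary | $\Theta(n)$ |
| Theorem 3 | separate | 1 | arbitrary | $O(n^2\log n)$ |

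Theorem 1 is strictly smaller than (1) for every parameter set with $k\ge4$, over every field allowed in [1]; see Section 6. For example, at $(n,k,d,h)=(14,10,11,3)$, formula (1) gives $4^{355}$, Theorem 1 gives $6\cdot12^{14}$, and Theorem 2 gives $2\cdot4^{14}$.

We do not determine the constants in the exponents. For separate access with one round and $h\ge3$, a gap remains between $\exp(\Omega(n))$ and $\exp(O(n^2\log n))$. The coefficients in Theorem 3 come from an existence argument.

## 2. A common parity-check form

All three constructions use Reed–Solomon checks with extra evaluation points, a form also used in [1, 3].

Let $K$ be a finite field containing distinct elements $\lambda_1,\dots,\lambda_n,\gamma_1,\dots,\gamma_g$. Let $V$ be a finite-dimensional $K$-space, and let $T_{j,w}:V\to V$ be linear maps for $j\in[n]$ and $w\in[g]$. Define $\mathcal C(T)$ to be the set of $(c_1,\dots,c_n)\in V^n$ satisfying

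$$\sum_{j=1}^n\lambda_j^{\tau}c_j+\sum_{w=1}^g\gamma_w^{\tau}v_w=0\quad(0\le\tau<r),\qquad\text{where } v_w=\sum_{j=1}^nT_{j,w}c_j. \tag{2}$$

We use three elementary facts.

**(F1)** For every linear map $\Phi$ defined on $V$, any $r$ of the $n+g$ vectors $\Phi c_j,\Phi v_w$ can be computed linearly from the others. To see this, apply $\Phi$ to (2) and invert a Vandermonde matrix.

**(F2)** The code has dimension at least $k\dim V$. It is therefore MDS if no nonzero codeword vanishes on $k$ nodes.

**(F3)** If $[K:F]=\mu$, expanding symbols in an $F$-basis turns a code over $K$ into a code over $F$. This multiplies $\ell$ by $\mu$. It preserves the MDS property, the number of rounds, and optimality of bandwidth and access.

## 3. Proof of Theorem 1

We repair the failed nodes one after another, and each repaired node becomes an extra helper for the later ones. Ye and Barg [10] used this order of repair in the centralized model. In the cooperative model the traffic between newcomers also counts. A triangular structure will keep that traffic at the cut-set bound.

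### 3.1 A staircase array

The following array is the one underlying staircase codes [11]. Related ideas are used for MSR codes with several repair degrees in [12].

For $t\in[h]$ put
$$P_t=\{1,\dots,L/(e+t)\},\qquad G_t=P_t\times\{0,\dots,e+t-1\}.$$
Each rectangle $G_t$ has $L$ cells. Let $G=\bigcup_tG_t$. In a cell $(u,w)$, we call $u$ the row and $w$ the column.

**Lemma 5.** There is a map $f:G\to[L]$ with these properties.

(a) $f(u,0)=u$, and $f(u,w)>u$ for $w\ge1$.

(b) The restriction of $f$ to each $G_t$ is a bijection onto $[L]$.

(c) If $(u,w)\in G$ and $w\ge e+t$, then $f(u,w)=f(u',w')$ for some $(u',w')\in G_t$ with $u'>u$.

*Proof.* On $G_1$, set $f(u,0)=u$ and fill the other columns bijectively with $[L]\setminus P_1$.

Suppose $f$ is defined on $G_t$. Since $|G_t|=|G_{t+1}|$, we can copy the entries of $G_t\setminus G_{t+1}$ bijectively into the new column
$$G_{t+1}\setminus G_t=P_{t+1}\times\{e+t\}.$$
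This gives (b).

Each copy goes from a row in $P_t\setminus P_{t+1}$ to a strictly smaller row and a strictly larger column. This gives (a).

For (c), trace the copies backwards until the column is less than $e+t$. Each backward step increases the row and stays in the rows $P_t$. ∎

### 3.2 The code

Take $K=F$, $g=\delta-1$, $X=[L]^n$ and $V=K^X$. For $a\in X$, write $|a|=\sum_ja_j$. Write $a[j\leftarrow u]$ for $a$ with its $j$-th coordinate replaced by $u$. Define

$$(T_{j,w}c)(a)=\begin{cases}c\big(a[j\leftarrow f(a_j,w)]\big)&\text{if }(a_j,w)\in G,\\ 0&\text{otherwise.}\end{cases}$$

By Lemma 5(a), $v_w(a)$ involves only symbols at indices $b$ with $|b|>|a|$.

Suppose a codeword vanishes on $k$ nodes, and use descending induction on $|a|$. The induction hypothesis gives $v_w(a)=0$ for all $w$. Then (F1) gives $c_j(a)=0$ for all $j$. So $\mathcal C(T)$ is MDS by (F2).

### 3.3 Repair in a fixed order

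Fix an ordering $(i_1,\dots,i_h)$ of $H$. Define

$$Y_t=\{a\in X: a_{i_u}\notin P_u\text{ for all }u<t\}\qquad(1\le t\le h+1),$$
$$A_t=\{a\in Y_t:a_{i_t}\in P_t\}\qquad(1\le t\le h).$$

Then $X=A_1\sqcup\dots\sqcup A_{t-1}\sqcup Y_t$ for each $t$. Also
$$\frac{|Y_{h+1}|}{|X|}=\prod_{u=1}^h\frac{e+u-1}{e+u}=\frac e\delta .$$
Hence the numbers $\alpha_t=|A_t|$, which do not depend on the ordering, satisfy

$$\sum_{t=1}^h\alpha_t=\frac{h|X|}{\delta}. \tag{3}$$

Each $P_u$ is an initial interval. It follows that **$A_t$ is closed under increasing any coordinate other than $i_t$.**

**Lemma 6.** The restrictions $c_p|_{A_t}$ of any $d+t-1$ nodes $p\ne i_t$ determine $c_j|_{A_t}$ for all $j\in[n]$. They also determine $c_{i_t}|_{Y_t}$.

*Proof.* Put $i=i_t$. For $a\in A_t$, by descending induction on $|a|$, we compute

$$c_j(a)\quad(j\in[n])\qquad\text{and}\qquad (T_{i,w}c_i)(a)\quad(1\le w<e+t). \tag{4}$$

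For $j\ne i$ and any $w$, the term $(T_{j,w}c_j)(a)$ is either zero or equal to $c_j(b)$, where $b$ is obtained by increasing $a_j$. Such a $b$ lies in $A_t$, so the term is already known.

For $w\ge e+t$, the term $(T_{i,w}c_i)(a)$ is also known. If $(a_i,w)\notin G$, it is zero. Otherwise Lemma 5(c) gives $(u',w')\in G_t$ with $u'>a_i$ and $f(u',w')=f(a_i,w)$. The term is then one of the values (4) at the index $a[i\leftarrow u']\in A_t$.

Thus $v_w(a)$ is known for all $w\ge e+t$. The number of unknown values among the $c_j(a)$ and $v_w(a)$ is at most
$$\big(n-(d+t-1)\big)+(e+t-1)=r.$$
By (F1) we obtain all of them. Subtracting the known terms from $v_w(a)$ gives (4).

We now know $c_i(a[i\leftarrow f(a_i,w)])$ for all $a\in A_t$ and $0\le w<e+t$. Membership in $Y_t$ does not depend on $a_i$. By Lemma 5(b), these values therefore make up all of $c_i|_{Y_t}$. ∎

The protocol is as follows.

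- Newcomer $i_t$ downloads $c_p|_{A_t}$ from each $p\in R_{i_t}$.
- In round $t$, for $1\le t<h$, newcomer $i_t$ sends $c_{i_t}|_{A_u}$ and $c_{i_u}|_{A_t}$ to each $i_u$ with $u>t$.

We claim that after $t-1$ rounds, newcomer $i_t$ knows $c_{i_t}$ and all $c_j|_{A_t}$. In particular, it can then form its messages.

By induction on $t$, it has received the messages of $i_1,\dots,i_{t-1}$. So it has the restrictions to $A_t$ of these $t-1$ nodes and of its $d$ helpers. Lemma 6 gives all $c_j|_{A_t}$, and also $c_{i_t}|_{Y_t}$. The remaining parts $c_{i_t}|_{A_u}$, for $u<t$, were received directly. This proves the claim.

All nodes are therefore repaired in $h-1$ rounds. Newcomer $i_t$ downloads $\alpha_t$ stored symbols from each helper. For $t<u$, the link $i_t\to i_u$ carries $\alpha_t+\alpha_u$ symbols, and the reverse link carries none.

### 3.4 Equalizing the links

Store $2h$ independent codewords of $\mathcal C(T)$, so that $\ell=2h|X|$. Identify $H$ with $\mathbb Z_h$. Repair the codewords in parallel, using the $h$ cyclic shifts of $(0,1,\dots,h-1)$ and their $h$ reversals as the orderings.

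Each newcomer takes each position twice. By (3), it downloads $2\sum_t\alpha_t=\ell/\delta$ stored symbols from each helper.

Now consider a link $i\to j$, and let $j-i\equiv\Delta\pmod h$ with $1\le\Delta<h$. In a cyclic shift with $i$ in position $t$, node $i$ precedes $j$ exactly when $t\le h-\Delta$. In that case $j$ is in position $t+\Delta$. So the cyclic shifts put
$$\sum_{t\le h-\Delta}\alpha_t+\sum_{t>\Delta}\alpha_t$$
symbols on this link. The reversals contribute the same expression with $\Delta$ replaced by $h-\Delta$. The total is $2\sum_t\alpha_t=\ell/\delta$.

This proves the first statement of Theorem 1. If only $|F|\ge n+e$, build the code over the quadratic extension of $F$ and apply (F3). ∎

## 4. Proof of Theorem 2

### 4.1 The code

Let $\zeta\in F$ have multiplicative order $\delta$. Take $g=e$, and choose the $\lambda_j$ and $\gamma_w$ in $F$. Let $K=F(\xi)$ be an extension of degree $e+1$. Choose distinct $\kappa_1,\dots,\kappa_n\in K\setminus\{0,1\}$, and put

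$$V=K[x_1,\dots,x_n]\big/\big(x_1^\delta-\kappa_1,\dots,x_n^\delta-\kappa_n\big).$$

This commutative ring has the monomial basis $x^a$, for $a\in\{0,\dots,\delta-1\}^n$. Multiplication by $x_j$ is a weighted cyclic shift, as in [10]. Both $x_j$ and $1-x_j$ are units, because they divide $\kappa_j$ and $1-\kappa_j$ respectively.

Let $D_j$ be the $K$-algebra automorphism that sends $x_j$ to $\zeta x_j$ and fixes the other variables. Set
$$T_{j,w}=\xi D_j^{\,w}.$$
For a codeword $(c_1,\dots,c_n)\in\mathcal C(T)$, node $j$ stores the monomial coefficients of

$$s_j=c_j\prod_{m=1}^n(1-x_m)^{-1}.$$

This is an invertible change of basis within each node, so it does not affect the MDS property.

**MDS property.** Each $D_j$ is diagonal in the monomial basis. Thus (2) splits into one scalar system for each monomial $x^a$. Its check matrix has entries
$$\lambda_j^\tau+\xi\sum_{w=1}^e\gamma_w^\tau\zeta^{wa_j}.$$
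Any $r$ columns form a matrix $\Lambda+\xi N$, where $\Lambda$ and $N$ are over $F$, $\Lambda$ is an invertible Vandermonde matrix, and $\operatorname{rank}N\le e$.

The polynomial $\det(\Lambda+ZN)\in F[Z]$ is nonzero and has degree at most $e$. Since $\xi$ has degree $e+1$ over $F$, it is not a root. So the code is MDS.

### 4.2 Download and access

Fix $H$. Grade $V$ by $\mathbb Z_\delta$, giving $x^a$ the degree $\sum_{m\in H}a_m \bmod\delta$. The defining relations are homogeneous, so this is a ring grading.

Write $[y]_u$ for the component of $y$ of degree $u$. Each graded piece is spanned by $\delta^{n-1}$ monomials. For $i\in H$ define

$$\Phi_i(y)=\Big[\frac{y}{1-x_i}\Big]_0 .$$

Helper $p$ sends $\Phi_i(c_p)$ to newcomer $i$. This is $\delta^{n-1}$ symbols of $K$. Since the variables outside $H$ have degree zero,

$$\Phi_i(c_p)=\prod_{m\notin H}(1-x_m)\cdot\Big[s_p\prod_{m\in H\setminus\{i\}}(1-x_m)\Big]_0 .$$

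The product inside the bracket has components only in degrees $0,1,\dots,h-1$. So for every $i\in H$, the download depends only on
$$[s_p]_0,\ [s_p]_{-1},\ \dots,\ [s_p]_{-(h-1)}.$$
These are $h\delta^{n-1}$ stored symbols, which gives joint optimal access.

### 4.3 Collaboration and recovery

Since $(n-d)+e=r$, fact (F1) lets newcomer $i$ compute $\Phi_i(c_j)$ for all $j$ and $\Phi_i(v_w)$ for all $w$. In the single round, it sends $\Phi_i(c_j)$ to each $j\in H\setminus\{i\}$. Each message has $\delta^{n-1}$ symbols.

For $j\ne i$, the automorphism $D_j$ preserves the grading and fixes $1-x_i$. Hence $\Phi_iD_j=D_j\Phi_i$. Newcomer $i$ can therefore subtract all terms with $j\ne i$ from $\Phi_i(v_w)$. After dividing by $\xi$, it has

$$\Phi_i(D_i^{\,w}c_i)=D_i^{\,w}\Big[\frac{c_i}{1-\zeta^{-w}x_i}\Big]_0\qquad(1\le w\le e).$$

It also knows $\Phi_i(c_i)$, and it receives $\Phi_j(c_i)$ for $j\in H\setminus\{i\}$. Altogether it knows $[c_i/(1-z)]_0$ for the $\delta$ elements

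$$z\in\mathcal Z=\{\zeta^{-w}x_i:0\le w\le e\}\cup\{x_j:j\in H\setminus\{i\}\}.$$

Each $z\in\mathcal Z$ is homogeneous of degree $1$, and $z^\delta\in K\setminus\{0,1\}$. So $1-z$ is a unit and

$$(1-z^\delta)\Big[\frac{c_i}{1-z}\Big]_0=\sum_{u=0}^{\delta-1}z^u\,[c_i]_{-u}. \tag{5}$$

As $z$ ranges over $\mathcal Z$, equation (5) is a $\delta\times\delta$ Vandermonde system over $V$ in the unknowns $[c_i]_{-u}$. Its determinant is a unit, because $z-z'$ is a unit for all distinct $z,z'\in\mathcal Z$:

- If both are multiples of $x_i$, then $z-z'$ is a nonzero scalar multiple of $x_i$.
- Otherwise $z-z'$ divides $z^\delta-z'^\delta$, which is the difference of two distinct $\kappa_j$.

Newcomer $i$ thus recovers every component of $c_i$, and hence $s_i$. The sub-packetization is $\delta^n$ over $K$, and $(e+1)\delta^n$ over $F$ by (F3). ∎

## 5. Proof of Theorem 3

We first reduce the theorem to a combinatorial problem. We then solve that problem with a single ordering of the nodes shared by all failure patterns.

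### 5.1 The reduction

An *access system* consists of:

- a finite set $X$;
- for each $i\in[n]$, a set of ordered pairs $(x,y)\in X^2$, called *$i$-moves*;
- for each $H\subseteq[n]$ with $2\le|H|\le n-d$, a partition $X=B_H\sqcup\bigsqcup_{i\in H}A_{i,H}$.

It must satisfy two conditions.

**(I)** If $x\in A_{j,H}$ and $(x,y)$ is an $i$-move with $i\in[n]\setminus\{j\}$, then $y\in A_{j,H}$.

**(II)** For every $H$ and $i\in H$ there is a bijection $\psi:A_{i,H}\times[e]\to B_H$ such that every pair $(x,\psi(x,w))$ is an $i$-move.

Condition (II) forces $|A_{i,H}|=|X|/(e+|H|)$.

**Lemma 7.** Suppose an access system on $X$ exists, and let $|K|>n2^{n+1}|X|$. Then there is a code over $K$ with $\ell=|X|$ that is a cooperative MSR code with separate optimal access and one round for all $2\le h\le n-d$.

*Proof.* Use (2) with $g=e$ and $V=K^X$. Let the entry $T_{i,w}(x,y)$ be an independent indeterminate if $(x,y)$ is an $i$-move, and zero otherwise. Consider two families of determinants.

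1. For each set of $r$ nodes, take the determinant of the corresponding $r|X|\times r|X|$ part of the check matrix. It is a nonzero polynomial, because at $T=0$ the matrix is a Vandermonde matrix tensored with the identity.
2. For each $H$ and $i\in H$, take the determinant of the square matrix $E_{i,H}$ with rows $(x,w)\in A_{i,H}\times[e]$, columns $y\in B_H$, and entries $T_{i,w}(x,y)$. It is a nonzero polynomial, because by (II) the matrix specializes to a permutation matrix.

The product of all these determinants is a nonzero polynomial of degree at most $n2^{n+1}|X|<|K|$. Choose values in $K$ at which it does not vanish. Then the code is MDS and every $E_{i,H}$ is invertible.

Now let $H$ fail, fix $i\in H$, and put $A=A_{i,H}$. Newcomer $i$ downloads $c_p|_A$ from each $p\in R_i$. By (F1), it obtains $c_j|_A$ for all $j$ and $v_w|_A$ for all $w$.

By (I), for $j\ne i$ the vector $(T_{j,w}c_j)|_A$ depends only on $c_j|_A$. So the newcomer also obtains $(T_{i,w}c_i)|_A$ for all $w\in[e]$.

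In the single round, newcomer $i$ sends $c_j|_{A_{i,H}}$ to each $j\in H\setminus\{i\}$. After that round it knows $c_i$ on $X\setminus B_H$. Subtracting the contribution of these symbols from the vectors $(T_{i,w}c_i)|_A$ leaves $E_{i,H}\,(c_i|_{B_H})$. This determines $c_i|_{B_H}$.

Every transmission has $|X|/(e+|H|)$ symbols, and the helpers send stored symbols unchanged. ∎

### 5.2 An access system

Put
$$q_u=\binom{n+e-u}{e}\quad(0\le u\le n),\qquad Q=q_0 .$$
The sequence $q_u$ is decreasing, and
$$(e+1)q_u=(n-u+1)q_{u-1}-(n-u)q_u\qquad(1\le u\le n).$$
Summing over $u\le v$ and subtracting $vQ$ gives

$$\sum_{u=1}^v\big(e\,q_u-(Q-q_u)\big)=(n-v)(Q-q_v). \tag{6}$$

**States.** An element of $X$ is a pair $(\pi,\omega)$. Here $\pi$ is a linear ordering of $[n]$, and $\omega=(\omega_{ij})$ is a symmetric $n\times n$ matrix over $\mathbb Z_Q$. Thus
$$|X|=n!\,Q^{n(n+1)/2}.$$

**Partitions.** Given $H$ and a state $(\pi,\omega)$, let $j$ be the first element of $H$ in $\pi$. Let $u\in[n]$ be the position of $j$ in $\pi$. Put the state in $A_{j,H}$ if
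$$\Big(\sum_{m\in H}\omega_{jm}\Big)\bmod Q\ \in\ \{0,\dots,q_u-1\},$$
and in $B_H$ otherwise.

**Moves.** An $i$-move may do the following, and nothing else:

- move $i$ to a later position or leave it in place, keeping the relative order of the other nodes;
- change $\omega_{ii}$ arbitrarily;
- change $\omega_{im}=\omega_{mi}$ arbitrarily for those $m$ that came after $i$ before the move.

**Verification of (I).** Apply an $i$-move to a state in $A_{j,H}$, where $i\ne j$.

If $i\notin H$, the move changes neither the relative order of $H$ nor any $\omega_{jm}$ with $m\in H$. If $i\in H$, then $j$ preceded $i$. So $j$ still precedes $i$, and $\omega_{ji}$ is unchanged.

In both cases $j$ remains first in $H$, and $\sum_{m\in H}\omega_{jm}$ is unchanged. The position of $j$ does not increase, so its threshold $q_u$ does not decrease. The new state therefore lies in $A_{j,H}$.

**Verification of (II).** Fix $H$ and $i\in H$. We split $X$ into classes and construct $\psi$ inside each class.

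To specify a class, first fix the induced ordering of $[n]\setminus\{i\}$. Let $j$ be the first element of $H\setminus\{i\}$ in this ordering, and let $p\in[n-1]$ be its position there. Then fix all entries of $\omega$ except $\omega_{ii}$ and $\omega_{ij}=\omega_{ji}$.

A state in the class is determined by these two entries and by the position $u\in[n]$ of $i$. Call $u$ its *level*. Each level contains $Q^2$ states.

- If $u\le p$, then $i$ is first in $H$. Varying $\omega_{ii}$ shows that level $u$ has $Qq_u$ states in $A_{i,H}$ and $Q(Q-q_u)$ states in $B_H$.
- If $u>p$, then $j$ is first in $H$ and has position $p$. Level $u$ has no states in $A_{i,H}$. Varying $\omega_{ij}$ shows that it has $Q(Q-q_p)$ states in $B_H$.

At a level $u\le p$, node $j$ comes after $i$. So from a state of such a level, an $i$-move reaches every state of the class with level at least $u$.

Let $\Sigma(v)$ be $e$ times the number of $A_{i,H}$-states in the class with level at most $v$, minus the number of $B_H$-states in the class with level at most $v$. By (6),

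$$\Sigma(v)=\begin{cases}Q(n-v)(Q-q_v)&\text{if }v\le p,\\ Q(n-v)(Q-q_p)&\text{if }v\ge p.\end{cases}$$

Hence $\Sigma(v)\ge0$ for all $v$, and $\Sigma(n)=0$.

List the pairs $(x,w)\in A_{i,H}\times[e]$ with $x$ in the class, in nondecreasing order of level. List the $B_H$-states of the class in the same way. The two lists have equal length because $\Sigma(n)=0$. Match them term by term.

Since $\Sigma(v)\ge0$ for all $v$, each pair $(x,w)$ is matched to a state whose level is at least that of $x$. This state is reached from $x$ by an $i$-move, which proves (II).

### 5.3 The size of the code

We have $n\ge k+e+h\ge4$ and $Q\ge n+1$. Hence
$$|X|\le Q^{\,n-1+n(n+1)/2}\le Q^{\,n^2-3}.$$
Given any finite field $F$, let $K$ be its extension of degree $Q^3$. Then
$$|K|\ge2^{Q^3}>Q^{Q^2}\ge Q^{(n+1)^2}>n2^{n+1}|X| .$$
Lemma 7 and (F3) give a code over $F$ with $\ell=Q^3|X|\le Q^{n^2}$. This proves Theorem 3. ∎

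## 6. Optimality and comparison

We use the following result of Wang, Zhang and Hu [9, Theorem 3 and Remark 1(2)].

> Let $d>k$ and $h\ge2$. Suppose that in a linear $(d+h,k,\ell)$ MDS array code, any $h$ nodes can be recovered linearly by reading $h\ell/\delta$ stored symbols from each of the other $d$ nodes. Then
> $$\ell\ge\Big(\frac\delta h\Big)^{\min\left\{\left\lfloor\frac{k-1}h\right\rfloor,\ \left\lceil\left\lfloor\frac{d+h-1}{h}\right\rfloor\frac h\delta\right\rceil\right\}}.$$

**Proof of Corollary 4.** Take a cooperative MSR code with either kind of optimal access and any number of rounds. Puncture it to $d+h$ nodes. When $h$ of these nodes fail, the symbols read at the other $d$ determine them linearly. So the quoted bound applies.

For fixed $r,h,e$, that bound is $\exp(\Omega(n))$, since $\delta>h$ and $k=n-r$. The matching upper bounds are Theorem 1, Theorem 2, and Theorem 1 with $h=2$. ∎

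**Proposition 8.** If $k\ge4$, then $4hL^n<\delta^M$, where $M$ is given by (1).

*Proof.* We have $n\ge\delta+k$ and $\delta\ge h+1$. Therefore
$$M-1\ \ge\ \binom nh-\frac n\delta\binom\delta h=\frac nh\sum_{u=\delta-1}^{n-2}\binom u{h-2}\ \ge\ \frac nh\cdot4\binom h2\ \ge\ hn .$$
Also
$$L\le\delta(\delta-1)\cdots(\delta-h+1)\le\delta^h(1-1/\delta)^{h-1}.$$
Using $n\ge\delta\ge3$ and $h\ge2$, we obtain
$$4hL^n\le4h\exp(1-h)\,\delta^{hn}<3\,\delta^{hn}\le\delta^{hn+1}\le\delta^M. \qquad ∎$$
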